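\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\ox}{\otimes}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\mw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Classification of Poisson--Lie group structures on irreducible motion groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify, up to conjugation, the Poisson--Lie group structures on $V \rtimes K$ for every compact connected Lie group $K$ and every irreducible real representation $V$ with finite kernel.
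This includes the Euclidean groups of all dimensions.
Nontriangular structures exist exactly when $V$ is the isotropy representation of a symmetric space of noncompact type, and noncoboundary ones exactly when that space is Hermitian.
The coboundary structures all come from an extension of the matched pair construction of Elzinga and Yamashita.
For arbitrary Lie groups, we show that this construction is coboundary if and only if the underlying homogeneous space is infinitesimally symmetric.
\end{abstract}

\maketitle

\section{Introduction}

A decomposition $\fr g = \fr b \oplus \fr c$ of a Lie algebra into two subalgebras gives a Lie bialgebra structure on $\fr b^0 \rtimes \fr b$, where $\fr b^0 \subset \fr g^*$ is the annihilator of $\fr b$.
This classical counterpart of the bicrossed product goes back to Majid \cite{Maj} and Zakrzewski \cite{Zak90}, and Stachura \cite{Sta97} described it by a Manin triple in $\fr g \ltimes \fr g^*$.

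Elzinga and Yamashita \cite[Theorem 3.2]{EY} proved the group version for any matched pair $B, C \subset G$: the Poisson structure that $E = \fr b^0 \rtimes B$ carries as the dual of a Lie algebroid is multiplicative.
They also found an $r$-matrix when the matched pair is the Iwasawa decomposition of a simple group of Hermitian type \cite[Theorem 4.1]{EY}.
In that case $E$ is a Cartan motion group $\fr p \rtimes K$.

It is natural to ask which other Poisson--Lie structures such a group has.
For the Euclidean groups, the answer is known in dimension two by Ma\'slanka \cite{Mas} and Sobczyk \cite{Sob}, and in dimension three by Stachura \cite{Sta98}.
In higher dimensions Zakrzewski \cite{Zak97} showed that all structures are coboundary and gave families of examples.
A complete list in dimension four is proposed as future work in \cite[Section 5]{BLT}, and we are not aware of a classification in general dimension.

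Our main result (Theorem \ref{thm:main}) answers the question for all groups $V \rtimes K$ where $K$ is compact and connected, and $V$ is irreducible with finite kernel.
There are four families of normal forms.
The first consists of triangular structures.
The other three occur only for Cartan motion groups, and are twists along an abelian subalgebra of explicit models: the Iwasawa structure (with one more parameter when $\fr g$ is complex), the standard structure on $\fr k^* \rtimes K$, and a generalization of the classical limit of Woronowicz's $E_q(2)$.
We also decide when two normal forms are conjugate (Proposition \ref{prop:unique}).
The result is an analogue, for motion groups, of the classification for compact simple groups due to Soibelman, see \cite{LS}.

Matched pairs do not produce all of these structures.
We therefore first extend \cite[Theorem 3.2]{EY} to subalgebras $\fr c$ that may intersect $\fr b$ and that carry a cocycle (Theorem \ref{thm:construction}).
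This step adapts a known description of Lagrangian subalgebras \cite{Sto,KS}.
The classification gives it a converse: it yields every coboundary structure on the groups above.
Without any compactness assumption, we also show that these structures are coboundary exactly when $(\fr g, B)$ is a symmetric pair (Theorem \ref{thm:coboundary}).
This removes the Hermitian hypothesis from \cite[Theorem 4.1]{EY} and explains the examples in \cite[Remark 4.4]{EY}.
Other special cases of the sufficiency appear in \cite{Sta97,OS}.

Section \ref{sec:prelim} recalls the language of Manin triples.
Section \ref{sec:construction} contains the construction and the coboundary criterion, and Section \ref{sec:classification} the classification, followed by examples.
Some facts on transitive subalgebras are proved in Appendix \ref{app}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions}

Lie algebras are finite dimensional, and real unless stated otherwise.
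Lie groups and their Lie algebras are denoted by corresponding Roman and Gothic letters.
We write $W^0$ for the annihilator of a subspace $W$, and $\Ad^\vee$, $\ad^\vee$ for coadjoint actions.
The actions of a group element $g$ and a Lie algebra element $x$ on a tensor $r$ are written $\Ad_g r$ and $x.r$.
Superscripts such as $W^K$ or $W^{\fr t}$ denote invariants.

We put $x \wedge y = x \ox y - y \ox x$.
An element $r \in \mw^2 \fr e$ is also viewed as the map $\fr e^* \to \fr e$ given by $r(\xi) = (\mathrm{id} \ox \xi)(r)$.

A Lie algebra is \emph{compact} if it is the Lie algebra of a compact group.
Subalgebras of a compact Lie algebra are compact, and the solvable ones are abelian.

\subsection{Manin Triples and Associated Cocycles}

We identify a multiplicative bivector field on a Lie group $E$ with its right trivialization $\eta \colon E \to \mw^2 \fr e$, which satisfies $\eta(g h) = \eta(g) + \Ad_g \eta(h)$.
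Two Poisson--Lie structures are \emph{conjugate} if an inner automorphism of $E$ carries one to the other.

A \emph{Manin pair} for $E$ consists of the following data:
\begin{itemize}
\item a Lie algebra $\fr d \supset \fr e$ with a nondegenerate invariant symmetric form for which $\fr e$ is Lagrangian, that is, $\fr e^\perp = \fr e$;
\item an action of $E$ on $\fr d$ by isometric automorphisms, which extends the adjoint action on $\fr e$ and has derivative $\ad$.
\end{itemize}
Elements of $\fr d$ define functionals on $\fr e$.
In this way $\mw^2 \fr e$ becomes the space of skew-adjoint operators on $\fr d$ with image in $\fr e$.
For $f \in \mw^2 \fr e$ and a subspace $U \subset \fr d$, we have
\begin{equation}
\label{eq:support}
f|_U = 0 \iff f \in \mw^2 (\fr e \cap U^\perp).
\end{equation}

For a complement $L$ of $\fr e$ in $\fr d$, let $P_L$ be the projection onto $\fr e$ along $L$.
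Then $L$ is Lagrangian if and only if $P_L + P_L^* = 1$.
In this case
\[
\eta_L(g) = P_{g L} - P_L = g P_L g^{-1} - P_L
\]
is a cocycle with values in $\mw^2 \fr e$.
Its derivative $\delta$ satisfies $\langle \delta(x), l \ox l' \rangle = \langle x, [l, l'] \rangle$ for $l, l' \in L$.

We use Drinfeld's theorem \cite{Dri} in the following form, valid also for disconnected groups; see \cite[Section 5]{Mei}.
\emph{If the Lagrangian complement $L$ is a subalgebra, then $\eta_L$ is a Poisson--Lie structure.
Every Poisson--Lie structure on $E$ arises from such a Manin triple $(\fr d, \fr e, L)$, which is unique up to an isomorphism restricting to the identity on $\fr e$.}
Conjugation by $g \in E$ replaces $L$ by $g L$.

Once $L$ is fixed, the formula $f = P_L - P_{L'}$ gives a bijection between the Lagrangian complements $L'$ and the elements $f \in \mw^2 \fr e$.
This is the usual twisting, see \cite{AKS}.
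We have
\begin{equation}
\label{eq:twist}
L' = \{ l + f(l) \mid l \in L \}, \qquad \eta_{L'} = \eta_L + \eta_f, \qquad \text{where } \eta_f(g) = f - \Ad_g f.
\end{equation}

\subsection{Coboundary Structures}

A Poisson--Lie structure of the form $\eta_r$ is called \emph{coboundary}, with \emph{$r$-matrix} $r$.
The sign agrees with \cite{EY}.
For $r \in \mw^2 \fr e$, define $\Phi_r \in \mw^3 \fr e$ by
\[
\Phi_r(\xi, \zeta, \chi) = \chi([r \xi, r \zeta]) + \xi([r \zeta, r \chi]) + \zeta([r \chi, r \xi]).
\]
This is a fixed nonzero multiple of the Schouten bracket $[r, r]$, and $\eta_r$ is Poisson if and only if $\Phi_r$ is $E$-invariant.
The structure is \emph{triangular} if $r$ can be chosen with $\Phi_r = 0$.
The bracket that $\eta_r$ induces on $\fr e^*$ satisfies
\begin{equation}
\label{eq:dual-bracket}
[\xi, \zeta] = \ad^\vee(r \xi) \zeta - \ad^\vee(r \zeta) \xi, \qquad [r \xi, r \zeta] - r [\xi, \zeta] = \Phi_r(\xi, \zeta, \cdot).
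\end{equation}

By \eqref{eq:twist}, we have $\eta_L = \eta_r$ exactly when $r = P_M - P_L$ for an $E$-invariant Lagrangian complement $M$.
Given such an $M$, expand $\langle [l, l'], l'' \rangle$ for elements of $L = \{ m + r(m) \mid m \in M \}$.
The terms of degree one and three in $r$ vanish, so $L$ is a subalgebra if and only if
\begin{equation}
\label{eq:Phi}
\Phi_r(m, m', m'') = - \langle [m, m'], m'' \rangle \quad (m, m', m'' \in M).
\end{equation}

\section{Poisson--Lie Groups from Generalized Matched Pairs}
\label{sec:construction}

\subsection{Poisson Structures from Admissible Triples}

Let $B$ be a Lie group and $\fr g$ a Lie algebra containing $\fr b$.
Suppose that the adjoint action of $B$ extends to an action on $\fr g$ by automorphisms, with derivative $\ad$.
For instance, $B$ can be a closed subgroup of a Lie group $G$.
Put $E = \fr b^0 \rtimes B$.

Let $\beta$ be a symmetric bilinear form on $\fr g$ which is invariant under $\fr g$ and $B$, and vanishes on $\fr b \times \fr b$.
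We write $\fr d_\beta$ for the Lie algebra $\fr g \ltimes \fr g^*$ with the form
\[
\langle x + \xi, y + \zeta \rangle = \xi(y) + \zeta(x) + \beta(x, y).
\]
It is a Manin pair for $E$, with $(v, b)$ acting by $e^{\ad v} \circ (\Ad_b \oplus \Ad_b^\vee)$.

We call $(\beta, \fr c, \theta)$ an \emph{admissible triple} if $\fr c \subset \fr g$ is a subalgebra with $\fr b + \fr c = \fr g$, and $\theta$ is a bilinear form on $\fr c$ which is nondegenerate on $\fr b \cap \fr c$ and satisfies
\begin{align}
\label{eq:theta-sym} \theta(x, y) + \theta(y, x) &= - \beta(x, y),\\
\label{eq:theta-cocycle} \theta([x, y], w) &= \theta(x, [y, w]) - \theta(y, [x, w])
\end{align}
for $x, y, w \in \fr c$.
A matched pair gives the admissible triple $(0, \fr c, 0)$.
Set
\[
L(\fr c, \theta) = \{ x + \xi \in \fr d_\beta \mid x \in \fr c, \ \xi|_{\fr c} = \theta(x, \cdot) \}.
\]
For $\beta = 0$, this way of writing Lagrangian subalgebras is taken from \cite{Sto} and \cite[Appendix A]{KS}.

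\begin{thm}
\label{thm:construction}
The Lagrangian subalgebras of $\fr d_\beta$ complementary to $\fr e$ are exactly the spaces $L(\fr c, \theta)$ with $(\beta, \fr c, \theta)$ admissible.
In particular, every admissible triple defines a Poisson--Lie structure on $E$.
For a matched pair $B, C \subset G$, it is the structure of \cite[Theorem 3.2]{EY}.
\end{thm}

\begin{proof}
Let $L$ be a Lagrangian subspace, and $\fr c$ its projection to $\fr g$.
As $\fr g^*$ is Lagrangian, we have $L \cap \fr g^* = (L + \fr g^*)^\perp = \fr c^0$.
Hence $L = L(\fr c, \theta)$ for a unique bilinear form $\theta$.
Any space of this form has dimension $\dim \fr g$, and it is isotropic if and only if \eqref{eq:theta-sym} holds.
By the formula
\[
[x + \xi, y + \zeta] = [x, y] + \ad^\vee(x) \zeta - \ad^\vee(y) \xi,
\]
it is a subalgebra if and only if $\fr c$ is one and \eqref{eq:theta-cocycle} holds.

The projection $L \cap \fr e \to \fr g$ has kernel $(\fr b + \fr c)^0$.
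Its image is the set of $x \in \fr b \cap \fr c$ with $\theta(x, \fr b \cap \fr c) = 0$.
Thus $L \cap \fr e = 0$ is equivalent to the remaining two conditions of admissibility.

For a matched pair we have $L = \fr c \oplus \fr c^0$.
Take dual bases $(y_i)$ of $\fr c$ and $(\psi^i)$ of $\fr b^0$.
For $b \in B$, the operator $\eta_L(b)$ preserves $\fr g$ and $\fr g^*$, so it lies in $\fr b \wedge \fr b^0$.
It sends $\Ad_b y_j$ to $- P_L \Ad_b y_j$, whence
\[
\eta_L(b) = \sum_i \Ad_b^\vee \psi^i \wedge P_L \Ad_b y_i.
\]
The derivative of $\eta_L$ along $v \in \fr b^0$ is $\frac12 \sum_{i, j} v([y_i, y_j]) \psi^i \wedge \psi^j$.
So $\eta_L$ agrees with the cocycle of \cite[Lemma 3.3]{EY} on $B$ and on $\fr b^0$, hence on $E$; compare \cite[Remark 3.5]{EY}.
\end{proof}

We record for later use that
\begin{equation}
\label{eq:gauge}
e^{\ad \xi} L(\fr c, \theta) = L\bigl(\fr c, \theta + \xi([\cdot, \cdot])\bigr) \quad (\xi \in \fr g^*).
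\end{equation}

\begin{lem}
\label{lem:whitehead}
Let $\theta$ be a bilinear form on a Lie algebra $\fr c$ satisfying \eqref{eq:theta-cocycle}, and let $\fr s \subset \fr c$ be a semisimple subalgebra.
\begin{enumerate}
\item There is $\xi \in \fr c^*$ with $\theta(x, y) = \xi([x, y])$ for $x \in \fr s$ and $y \in \fr c$.
\item If $\theta$ is nondegenerate on a compact subalgebra $\fr c_0$, then $\fr c_0$ is abelian and $\fr c_0 \cap \fr s = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim is Whitehead's lemma for the $1$-cocycle $\fr s \to \fr c^*$, $x \mapsto \theta(x, \cdot)$.

Apply it to $\fr s_0 = [\fr c_0, \fr c_0]$.
If $\fr s_0 \neq 0$, there is a nonzero $x \in \fr s_0$ with $\xi([x, \fr s_0]) = 0$: take the Killing dual of $\xi|_{\fr s_0}$, or any nonzero element if this functional vanishes.
Since $[x, \fr c_0] = [x, \fr s_0]$, we get $\theta(x, \fr c_0) = 0$, a contradiction.
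So $\fr c_0$ is abelian.
The first claim for $\fr s$ now gives $\theta(\fr c_0 \cap \fr s, \fr c_0) = 0$.
\end{proof}

\subsection{Existence of an \texorpdfstring{$r$}{r}-Matrix}

\begin{thm}
\label{thm:coboundary}
The Poisson--Lie structure of an admissible triple is coboundary if and only if $\fr b$ has a $B$-invariant complement $\fr p$ in $\fr g$ with $[\fr p, \fr p] \subset \fr b$.
For a triple $(0, \fr c, 0)$, an $r$-matrix is then
\begin{equation}
\label{eq:r-matched}
r = \sum_i \pi(y_i) \wedge \psi^i,
\end{equation}
where $\pi$ is the projection onto $\fr b$ along $\fr p$, and $(y_i)$, $(\psi^i)$ are dual bases of $\fr c$ and $\fr b^0$.
\end{thm}

\begin{proof}
If $P$ is an $E$-equivariant projection of $\fr d_\beta$ onto $\fr e$, then so is $1 - P^*$, because $\fr e$ is Lagrangian.
Their average $P' = \frac12 (P + 1 - P^*)$ is an equivariant projection with Lagrangian kernel.
Hence the structure is coboundary if and only if $\fr e$ has some $E$-invariant complement.
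This condition does not involve $\beta$, so we examine it in $\fr d_0$.

Let $D$ be the automorphism equal to $1$ on $\fr g$ and $-1$ on $\fr g^*$.
It preserves $\fr e$, conjugates the action of $(v, b)$ to that of $(-v, b)$, and satisfies $D^* = -D$.
Replacing $P$ by $\frac12 (P + D P D)$, we may assume that $P$, and hence $P'$, commutes with $D$.
Then $\ker P' = \fr p \oplus \fr p^0$ for a complement $\fr p$ of $\fr b$.

A space of this form is $B$-invariant if and only if $\fr p$ is.
For $v \in \fr b^0$ and $x \in \fr p$, the bracket $[v, x]$ is the functional $v([x, \cdot])$.
So the space is $\fr b^0$-invariant if and only if $[\fr p, \fr p] \subset \fr b$.
This proves the equivalence.

For $M = \fr p \oplus \fr p^0$ and $L = \fr c \oplus \fr c^0$, the operator $r = P_M - P_L$ lies in $\fr b \wedge \fr b^0$ and sends $y \in \fr c$ to $\pi(y)$.
This gives \eqref{eq:r-matched}.
\end{proof}

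In particular, the Iwasawa decomposition of any semisimple Lie group gives a coboundary structure.

\section{Poisson--Lie Structures on Irreducible Motion Groups}
\label{sec:classification}

From now on $K$ is a nontrivial compact connected Lie group, $V$ is an irreducible real representation of $K$ with finite kernel, and $E = V \rtimes K$.
Thus $\fr k$ acts faithfully and $[\fr k, V] = V$.
We fix an invariant inner product on $V$ and a maximal abelian subalgebra $\fr t \subset \fr k$.
A \emph{dilation} is an automorphism $(v, k) \mapsto (c v, k)$ of $E$ with $c > 0$.

\subsection{The Normal Forms}
\label{sec:normal-forms}

We say that $V$ is of \emph{symmetric type} if there is a noncompact real simple Lie algebra with Cartan decomposition $\fr g = \fr k \oplus \fr p$ and $\fr p \simeq V$ as $\fr k$-modules.
In this case we fix such a $\fr g$, with Killing form $\kappa$.
We write $\hat x = \kappa(x, \cdot)$, and identify $V$ with $\fr k^0 = \hat{\fr p}$.

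Fix an Iwasawa decomposition $\fr g = \fr k \oplus \fr a \oplus \fr n$.
Let $\fr m$ be the centralizer of $\fr a$ in $\fr k$, and $\fr t_{\fr m} \subset \fr m$ a maximal abelian subalgebra.
Choose a basis $y_i = k_i + p_i$ of $\fr n$, with $k_i \in \fr k$, $p_i \in \fr p$, and $\kappa(p_i, p_j) = \delta_{i j}$.
The $r$-matrix \eqref{eq:r-matched} for $\fr c = \fr a \oplus \fr n$ is
\[
r_I = \sum_i k_i \wedge \hat p_i.
\]

Suppose that $\fr g$ is complex, with complex structure $J$, so that $\fr p = J \fr k$.
With a basis $(X_a)$ of $\fr k$ orthonormal for $-\kappa$, put
\[
r_J = \frac12 \sum_i \hat p_i \wedge \widehat{J k_i}, \qquad r_D = \sum_a X_a \wedge \widehat{J X_a}.
\]
The element $r_D$ spans $(\fr k \wedge V)^K$.
If $\fr g$ is not complex, we set $J = 0$ and $r_J = 0$.

Suppose that $\fr g$ is Hermitian, that is, $\fr k$ has nonzero center.
The center is spanned by an element $z$ with $(\ad z)^2 = -1$ on $\fr p$.
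Let $\fr p^\pm \subset \fr g_\C$ be the eigenspaces of $\ad z$ for $\pm i$.
Choose a triangular decomposition $\fr g_\C = \fr n^- \oplus \fr t_\C \oplus \fr n^+$ with $\fr p^+ \subset \fr n^+$.
The projection $\fr p \to \fr p^-$ identifies $\fr e$ with $\fr k \oplus \fr p^-$.
We denote by $\eta_W$ the Poisson--Lie structure of the Manin triple
\[
(\fr g_\C, \ \fr k \oplus \fr p^-, \ i \fr t \oplus \fr n^+),
\]
whose form is the imaginary part of the complex Killing form $\kappa_\C$.
This triple appears in \cite[Section 4.3]{EY}.

\begin{thm}
\label{thm:main}
Each of the following is a Poisson--Lie structure on $E$.
\begin{itemize}
\item[(T)] For any $V$: the structure $\eta_r$, where $r \in \bigl(\mw^2 (\fr t' \oplus V)\bigr)^{\fr t'}$ for a subspace $\fr t' \subset \fr t$.
\item[(I)] For $V$ of symmetric type: the structure $\eta_r$, where
\[
r = c \, r_I + \mu \, r_J + f, \qquad c > 0, \quad \mu \in \R, \quad f \in \mw^2 (\fr t_{\fr m} \oplus \hat{\fr a}),
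\]
and $\mu = 0$ unless $\fr g$ is complex.
\item[(D)] For $V$ of symmetric type with $\fr g$ complex: the structure $\eta_r$, where $r = c \, r_D + f$ with $c \in \R \setminus \{0\}$ and $f \in \mw^2 \fr t$.
\item[(W)] For $V$ of symmetric type with $\fr g$ Hermitian: the structure $c \, \eta_W + \eta_f$, where $c \in \R \setminus \{0\}$ and $f \in \mw^2 \fr t$.
\end{itemize}
Every Poisson--Lie structure on $E$ is conjugate to a member of exactly one of these families.
Those in {\rm (T)} are triangular, those in {\rm (I)} and {\rm (D)} are coboundary but not triangular, and those in {\rm (W)} are not coboundary.
\end{thm}

We first determine the Manin pairs for $E$, and then the Lagrangian subalgebras complementary to $\fr e$ in each of them.
Two elementary facts will be used along the way.

\begin{lem}
\label{lem:prolongation}
Let $W$ be a Euclidean space, and $T \colon W \to \fr{so}(W)$ a linear map with $T(v) w = T(w) v$ for all $v, w$.
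Then $T = 0$.
\end{lem}

\begin{proof}
The trilinear form $(T(u) v, w)$ is symmetric in $u, v$ and skew in $v, w$.
Applying these two transpositions alternately, three times each, shows that it equals its negative.
\end{proof}

\begin{lem}
\label{lem:g-unique}
Let $\fr k \oplus \fr p$ and $\fr k \oplus \fr p'$ be Cartan decompositions of noncompact simple Lie algebras, and $\varphi \colon \fr p \to \fr p'$ an isomorphism of $\fr k$-modules.
Then $\mathrm{id} \oplus t \varphi$ is a Lie algebra isomorphism for some $t > 0$.
\end{lem}

\begin{proof}
The Killing forms agree on $\fr k$.
By irreducibility, $t \varphi$ is isometric for some $t > 0$.
The bracket $\fr p \times \fr p \to \fr k$ is determined by $\kappa([x, y], X) = \kappa([X, x], y)$ for $X \in \fr k$.
\end{proof}

\subsection{Finding the Double}

Let $\fr d$ be a Manin pair for $E$, and put $\fr q = V^\perp$.
Then $\fr e \subset \fr q$ and $\dim \fr q / V = 2 \dim \fr k$, while $\fr d / \fr q \simeq V^*$ is a faithful irreducible $\fr k$-module.
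We study the flag $\fr d \supset \fr q \supset V$ in the manner of Kobayashi and Nagano's work on filtered Lie algebras \cite{KN}.

\begin{lem}
\label{lem:flag}
We have $[V, \fr d] \subset \fr q$, $[V, \fr q] \subset V$, and $[\fr q, \fr q] \subset \fr q$.
\end{lem}

\begin{proof}
The first inclusion holds because $V$ is abelian.
Fix $q \in \fr q$.
For $v \in V$ we have $\langle [v, q], \fr e \rangle = \langle q, [\fr e, v] \rangle = 0$, so $[v, q] \in \fr e$.
Let $T(v)$ be its component in $\fr k$.
For $w \in V$, the Jacobi identity gives
\[
T(v) w = [[v, q], w] = [[w, q], v] = T(w) v.
\]
So $T = 0$ by Lemma \ref{lem:prolongation}.
Thus $\fr q$ normalizes $V$, and hence also $V^\perp = \fr q$.
\end{proof}

It follows that $[V, [V, \fr d]]$ is a submodule of $V$, so it is $0$ or $V$.

\begin{prop}
\label{prop:abelian}
If $[V, [V, \fr d]] = 0$, then $N = [V, \fr d]$ is an abelian Lagrangian ideal, and $\fr q = \fr k \oplus N$.
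If moreover $\fr l = \fr d / N$ is semisimple, then $\fr d$ is one of the Manin pairs $\fr d_\beta = \fr l \ltimes \fr l^*$ of Section \ref{sec:construction}, with $B = K$ and $V$ identified with $\fr k^0 \subset \fr l^*$.
\end{prop}

\begin{proof}
The space $N^\perp$ is the centralizer of $V$.
So $N \subset N^\perp$, and $N^\perp \cap \fr e = V$ by faithfulness.
Taking orthogonal complements gives $N + \fr e = \fr q$.
As $V = [V, \fr k] \subset N$, we get $N + \fr k = \fr q$, and so $\dim N \geq \dim \fr e$.
Hence $N = N^\perp$ and $\fr q = \fr k \oplus N$.

Fix $n \in N$.
We have $[n, \fr d] \subset \fr q$ since $n$ centralizes $V$, and $[n, \fr q] \subset N$ since $\fr q$ normalizes $V$.
So $\ad n$ induces a map $T \colon \fr d / \fr q \to \fr q / N = \fr k$.
Modulo $\fr q$, the identity
\[
[[n, d], d'] + [d, [n, d']] = [n, [d, d']]
\]
reads $T(d) d' = T(d') d$.
Thus $T = 0$ by Lemma \ref{lem:prolongation}, and $N$ is an ideal.
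It is abelian because $\langle [N, N], \fr d \rangle = \langle N, [N, \fr d] \rangle = 0$.
The form identifies $N$ with the $\fr l$-module $\fr l^*$.

Suppose that $\fr l$ is semisimple.
The homomorphic sections $\sigma \colon \fr l \to \fr d$ form an affine space, which is nonempty by Levi's theorem.
By averaging, we can choose $\sigma$ to be $K$-equivariant.
For $X \in \fr k$, the element $X - \sigma(X + N) \in N$ then commutes with $\sigma(\fr l)$.
It vanishes because $(\fr l^*)^{\fr l} = 0$.
So $\fr k \subset \sigma(\fr l)$, and we take for $\beta$ the restriction of the form to $\sigma(\fr l)$.
Finally $V \subset N \cap \fr k^\perp = \fr k^0$, with equality by dimension.
\end{proof}

\begin{prop}
\label{prop:simple}
If $[V, [V, \fr d]] = V$, then $V$ is of symmetric type with $\fr g$ Hermitian.
The Manin pair is isomorphic to $(\fr g_\C, \fr k \oplus \fr p^-)$ with the form $c^{-1} \operatorname{Im} \kappa_\C$, for some real $c \neq 0$.
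\end{prop}

\begin{proof}
Let $N$ be the ideal generated by $V$.
Then $I = N^\perp$ is the largest ideal contained in $\fr q$, and $[I, N] = 0$.
Since $[V, N] \supset V$, we have $V \not\subset I$, and the image of $N$ in $\fr d / I$ is not abelian.

We first show that $N$ is simple.
An ideal $I' \not\subset \fr q$ satisfies $I' + \fr q = \fr d$ by irreducibility.
Lemma \ref{lem:flag} then gives $V = [V, [V, I']] \subset I'$.
So every nonzero ideal of $\fr d / I$ contains the image of $N$.
It follows that $\fr d / I$ is semisimple with a unique minimal ideal, hence simple and equal to that image.
Thus $N + I = \fr d$, and $N \cap I = (I + N)^\perp = 0$.
So $N$ is simple, and the form is nondegenerate on it.

Next we claim that $N \cap \fr k \neq 0$.
Otherwise $N \cap \fr e = V$, so $\fr q = I + \fr e$ acts on $V$ by skew-symmetric operators.
For any $d \in \fr d$, Lemma \ref{lem:prolongation} would then apply to $T(v) = \ad([v, d])|_V$ and give $[V, [V, d]] = 0$, contrary to the hypothesis.

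Write the real Killing form of $N$ as $\kappa_N(x, y) = \langle A x, y \rangle$.
The operator $A$ is self-adjoint and belongs to the centroid of $N$, which is $\R$ or $\C$.
A nonzero $X \in N \cap \fr k$ satisfies $\langle X, X \rangle = 0$, while $\kappa_N(X, X) < 0$ by compactness of $K$.
Hence $N$ is a complex simple Lie algebra, and $A$ is a nonreal scalar.

For $v \in V$ and $q \in \fr q \cap N$, the operator $\ad v \ad q$ is nilpotent by Lemma \ref{lem:flag}, so $\kappa_N(v, q) = 0$.
As $V$ and $\fr q \cap N$ are orthogonal complements in $N$ for $\langle \cdot, \cdot \rangle$, both are stable under $A$.
They are therefore complex subspaces, and orthogonal complements for the complex Killing form as well.

The image of $\fr q = (\fr q \cap N) \oplus I$ in $\End_\C(V)$ is thus a complex subspace containing $\fr k$.
Elements of $\fr k$ are diagonalizable with imaginary eigenvalues, so $\fr k \cap i \fr k = 0$ there.
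Hence the image has dimension at least $2 \dim \fr k = \dim \fr q / V$.
The kernel contains $V \oplus I$.
We conclude that $I = 0$, that $\fr d$ is complex simple, and that $\fr q = \fr k \oplus i \fr k \oplus V$.

A nonzero $v \in V$ is nilpotent in $\fr d$.
By the Jacobson--Morozov theorem, it belongs to an $\fr{sl}_2$-triple $(v, h, d)$, and $h = [v, d] \in \fr q$.
The eigenvalues of $\ad h$ on $V \subset \ker \ad v$ are nonnegative, and one of them is $2$.
So $\fr q$ does not act on $V$ by traceless operators, and $\fr k$ is not semisimple.
By Schur's lemma, some central element $z' \in \fr k$ acts on $V$ by $-i$.
The semisimple operator $\ad z'$ then has the eigenvalues $-i$, $0$, $i$ on $V$, $\fr q / V$, $\fr d / \fr q$ respectively.

Choose a compact real form $\fr u$ of $\fr d$ containing $\fr k$.
Then $e^{\pi \ad z'}$ is an involution of $\fr u$ with fixed algebra $\fr k$.
The dual real form $\fr g' = \fr k \oplus \fr p'$ is Hermitian, and $V$ is the $(-i)$-eigenspace of $\ad z'$ in $\fr p'_\C$.
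So $V$ is of symmetric type, and $z' = \pm z$.
Replacing the complex structure of $\fr d$ by its opposite if necessary, we may assume that $z' = z$.
Lemma \ref{lem:g-unique} gives an isomorphism $\fr d \to \fr g_\C$ which restricts to a dilation on $\fr e$.
Dilations extend to the automorphisms $e^{t \ad(i z)}$ of $\fr g_\C$, so we can make it the identity on $\fr e$.

Finally, any real invariant symmetric form on $\fr g_\C$ is $\operatorname{Im}(\lambda \kappa_\C)$ with $\lambda \in \C$.
It vanishes on $\fr k$ only if $\lambda$ is real.
\end{proof}

\subsection{Finding the Complements}

Now let $(\fr d, \fr e, L)$ be a Manin triple for $E$.
The next three lemmas concern the situation of Proposition \ref{prop:abelian}.
There $\fr k$ is a subalgebra of $\fr l = \fr d / N$, and $\fr l / \fr k \simeq V^*$ is faithful and irreducible.
Consequently $\fr k$ is a maximal subalgebra, and
\begin{equation}
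\label{eq:primitive}
\fr i + \fr k = \fr l \quad \text{for every nonzero ideal } \fr i \subset \fr l.
\end{equation}

\begin{lem}
\label{lem:T}
If $\fr l$ is not semisimple, then $\eta_L$ is conjugate to a member of {\rm (T)}.
Conversely, every $r$ in {\rm (T)} satisfies $\Phi_r = 0$.
\end{lem}

\begin{proof}
We begin by finding an $r$-matrix.
Take a nonzero abelian ideal of $\fr l$.
By \eqref{eq:primitive}, its intersection with $\fr k$ acts trivially on $\fr l / \fr k$, so this ideal is a complement of $\fr k$.
Its preimage $R \subset \fr d$ is an ideal with
\[
\fr d = \fr k \oplus R, \qquad R^\perp \subset N \subset R, \qquad [R, R] \subset N.
\]
The space $V = R \cap \fr e$ embeds as a Lagrangian subspace of $R / R^\perp$.
Choose a $K$-invariant Lagrangian complement to it, by averaging, and let $M \subset R$ be its preimage.
Then $M$ is a Lagrangian complement of $\fr e$.

From $\langle [V, R], R \rangle = \langle V, [R, R] \rangle = 0$ we get $[V, M] \subset R^\perp \subset M$.
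So $M$ is $E$-invariant, and $\eta_L = \eta_r$ with $r = P_M - P_L$.
By \eqref{eq:Phi}, $\Phi_r$ vanishes when one argument lies in $R^\perp$.
Hence $\Phi_r \in (\mw^3 V)^K$.

Next we bound the image of $r$.
Let $\rho \colon \fr e^* \to \fr k$ be $r$ followed by the projection $\fr e \to \fr k$.
By \eqref{eq:dual-bracket}, the map
\[
\fr e^* \to \fr k \ltimes V^*, \quad \xi \mapsto \rho(\xi) + \xi|_V
\]
is a homomorphism.
Its image $\fr c$ satisfies $\fr c + \fr k = \fr k \ltimes V^*$.
Moreover, $\fr c \cap \fr k$ is the image of the component $r_{\fr k} \in \mw^2 \fr k$ of $r$.
As $\Phi_{r_{\fr k}} = 0$, the inverse of $r_{\fr k}$ is a nondegenerate $2$-cocycle on this image.
So $\fr c \cap \fr k$ is abelian by Lemma \ref{lem:whitehead}.

Semisimple subalgebras of $\fr k \ltimes V^*$ project injectively to $\fr k$, so they are compact.
Lemma \ref{lem:hadamard} therefore shows that $\fr c$ is solvable.
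Its projection $\fr t' = \rho(\fr e^*)$ is then abelian, and $r \in \mw^2 \fr f$ for $\fr f = \fr t' \oplus V$.

It remains to make $r$ invariant.
Choose $X \in \fr t'$ whose kernels on $V$ and on $\mw^2 \fr e$ are the spaces of $\fr t'$-invariants, and choose $u \in V^*$ with $X + u \in \fr c$.
Write $u = u_0 + u_1$, with $u_0 \in (V^*)^{\fr t'}$ and $u_1 \in X V^*$.
Conjugating $\fr c$ by a translation of $V^*$, we get a subalgebra $\fr c' \subset \fr t' \ltimes V^*$ which contains $X + u_0$ and has $\fr c' \cap V^* = \fr c \cap V^*$.
By Lemma \ref{lem:hadamard}, for each $u' \in V^*$ there is $X' \in \fr t'$ with $X' + u' \in \fr c'$.
As $[X + u_0, X' + u'] = X u'$, we obtain $X V^* \subset \fr c$, and so $X + u_0 \in \fr c$.

Thus there is $\xi \in \fr e^*$ with $\rho(\xi) = X$ and $\xi|_V = u_0$.
It vanishes on $[\fr f, \fr f]$.
For $x = r(\xi)$, this gives
\[
\Phi_r(\xi, \zeta, \chi) = \chi([x, r \zeta]) - \zeta([x, r \chi]) = - \langle x.r, \zeta \ox \chi \rangle.
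\]
So $-x.r$ is the contraction of $\Phi_r$ with $u_0$, which lies in $(\mw^2 V)^{\fr t'}$.
In particular $x.x.r = 0$.
Conjugating $r$ and $x$ by an element of $V$, which preserves $\fr f$, we may assume that $x - X \in V^{\fr t'}$.
This space is central in $\fr f$, so $X.X.r = 0$.
Since $X$ acts semisimply, $X.r = 0$, and $r$ is $\fr t'$-invariant.
A conjugation by $K$ moves $\fr t'$ into $\fr t$.

Conversely, any $r$ in (T) is a sum $r_0 + r_1$ with $r_0 \in \mw^2 (\fr t' \oplus V^{\fr t'})$ and $r_1 \in (\mw^2 V)^{\fr t'}$.
The algebras $\fr t' \oplus V^{\fr t'}$ and $V$ are abelian, and the former annihilates $r_1$.
So all Schouten brackets among $r_0$ and $r_1$ vanish.
\end{proof}

When $\fr l$ is semisimple, Proposition \ref{prop:abelian} and Theorem \ref{thm:construction} give $L = L(\fr c, \theta)$ for an admissible triple in $\fr l$.
By Lemma \ref{lem:whitehead},
\begin{equation}
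\label{eq:isotropy}
\fr c \cap \fr k \text{ is abelian, and } \fr s \cap \fr k = 0 \text{ for every semisimple subalgebra } \fr s \subset \fr c.
\end{equation}

\begin{lem}
\label{lem:I}
The structures with $\fr l$ semisimple and noncompact are exactly the conjugates of the members of {\rm (I)}.
\end{lem}

\begin{proof}
The subalgebra $\fr k$ is compactly embedded and maximal, so it is the fixed algebra of a Cartan involution of $\fr l$.
Since $\fr l / \fr k$ is faithful and irreducible, $\fr l$ is simple.
Thus $V$ is of symmetric type.
By Lemma \ref{lem:g-unique}, after a dilation we may assume that $\fr l = \fr g$, with our fixed identification $V = \fr k^0$.
The dilation by $c$ multiplies $r_I$ by $c$ and $r_J$ by $c^2$, and preserves $\mw^2 (\fr t_{\fr m} \oplus \hat{\fr a})$.
So it suffices to show that, up to conjugation, the pairs $\fr d_\beta$ for $\fr g$ give exactly the members of (I) with $c = 1$.

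The invariant symmetric forms on $\fr g$ are spanned by $\kappa$ and $\kappa(J \cdot, \cdot)$.
Those vanishing on $\fr k$ are $\beta = \mu \kappa(J \cdot, \cdot)$.
They also vanish on $\fr p \times \fr p$, so $M = \fr p \oplus \hat{\fr k}$ is an $E$-invariant Lagrangian complement.
Put
\[
\fr h = \fr t_{\fr m} \oplus \fr a, \qquad U = \fr n \oplus (\fr h + \fr n)^0.
\]
As $\beta(\fr n, \fr h + \fr n) = 0$, we have $U^\perp = (\fr h + \fr n) \oplus \fr n^0$.
Consequently
\[
[U^\perp, U^\perp] \subset U, \qquad \fr e \cap U^\perp = \fr t_{\fr m} \oplus \hat{\fr a}.
\]
The first relation shows that every Lagrangian subspace containing $U$ is a subalgebra.

Conversely, we claim that $L = L(\fr c, \theta)$ has a conjugate containing $U$.
By \eqref{eq:isotropy} and Lemma \ref{lem:hadamard}, $\fr c$ is solvable.
By Lemma \ref{lem:solvable}, we may assume that $\fr n \subset \fr c \subset \fr h + \fr n$, and that there is $Y \in \fr c \cap \fr h$ whose eigenvalues on $\fr n$ have positive real part.
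Since $\fr n \cap \fr k = 0$, there is $v \in \fr k^0$ with $v([Y, n]) = - \theta(Y, n)$ for all $n \in \fr n$.
After conjugation by $v$, we have $\theta(Y, \fr n) = 0$ by \eqref{eq:gauge}.
Now \eqref{eq:theta-cocycle} gives
\[
\theta([Y, n], w) + \theta(n, [Y, w]) = \theta(Y, [n, w]) = 0 \quad (n \in \fr n, \ w \in \fr c).
\]
The action of $Y$ on $\fr n \ox \fr c$ is invertible, since its eigenvalues have positive real part.
So $\theta(\fr n, \fr c) = 0$, that is, $\fr n \subset L$.
Together with $(\fr h + \fr n)^0 \subset \fr c^0 \subset L$, this proves the claim.

Finally, a Lagrangian complement $L$ contains $U$ if and only if $r = P_M - P_L$ agrees with $P_M$ on $U$.
By \eqref{eq:support}, it remains to check that $r_I + \mu r_J$ has this property.
The space $U$ is spanned by the $y_j$, the $\hat y_j$, and the $\hat x$ for $x \in \fr m$ orthogonal to $\fr t_{\fr m}$.
The projection $P_M$ sends these to $k_j$, $\hat p_j$, and $0$ respectively.
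From $\kappa(\fr n, \fr m + \fr n) = 0$ we get $\kappa(k_i, k_j) = - \delta_{i j}$ and $\kappa(k_i, \fr m) = 0$.
Hence
\[
r_I(y_j) = k_j - \sum_i \beta(k_i, p_j) \hat p_i, \qquad r_I(\hat y_j) = \hat p_j, \qquad r_I(\hat x) = 0.
\]
The matrix $\beta(k_i, p_j)$ is skew, because $\beta(y_i, y_j) = 0$.
Also, $J k_i$ is the $\fr p$-component of $J y_i \in \fr n$, so it lies in the span of the $p_j$.
Therefore
\[
\mu r_J = \sum_{i, j} \beta(k_i, p_j) \, \hat p_i \ox \hat p_j.
\]
This operator vanishes on $\fr g^*$ and sends $y_j$ to $\sum_i \beta(k_i, p_j) \hat p_i$, as required.
\end{proof}

\begin{lem}
\label{lem:D}
The structures with $\fr l$ semisimple and compact are exactly the conjugates of the members of {\rm (D)}.
\end{lem}

\begin{proof}
The algebra $\fr s = [\fr c, \fr c]$ is semisimple, so $\fr s \cap \fr k = 0$ by \eqref{eq:isotropy}.
By Lemma \ref{lem:compact}, $\fr k$ is simple and diagonally embedded in $\fr l \simeq \fr k \oplus \fr k$, and $\fr s$ is one of the two simple ideals.
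So $V$ is the adjoint representation, which is of symmetric type with $\fr g = \fr k_\C$.

Take $\xi$ as in Lemma \ref{lem:whitehead}(1), and $v \in \fr k^0$ with $v|_{\fr s} = - \xi|_{\fr s}$.
After conjugation by $v$ we have $\theta(\fr s, \fr c) = 0$, that is, $\fr s \subset L$.
The invariant form $\beta$ thus vanishes on $\fr s$ as well as on the diagonal, so $\beta = 0$.

Put $L_0 = \fr s \oplus \fr s^0$.
Apply Theorem \ref{thm:coboundary} with the antidiagonal as the invariant complement.
It gives $\eta_{L_0}$ a nonzero $K$-invariant $r$-matrix in $\fr k \wedge V$, which must be $c \, r_D$ with $c \neq 0$.
The twist $f = P_{L_0} - P_L$ vanishes on $\fr s$, so $f \in \mw^2 \fr k$ by \eqref{eq:support}.
By \eqref{eq:twist}, its image lies in the abelian algebra $\fr c \cap \fr k$.
A conjugation by $K$ puts $f$ in $\mw^2 \fr t$.

Conversely, every $c \neq 0$ is obtained from $L_0$ by a suitable identification of $\fr k^0 \subset \fr l^*$ with $V$.
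For $f \in \mw^2 \fr t$ we have $\Phi_{c r_D + f} = \Phi_{c r_D}$, as $\fr t$ is abelian and annihilates $r_D$.
By \eqref{eq:Phi}, the twist of $L_0$ by $f$ is again a subalgebra.
\end{proof}

\begin{lem}
\label{lem:W}
The structures with $[V, [V, \fr d]] = V$ are exactly the conjugates of the members of {\rm (W)}.
\end{lem}

\begin{proof}
By Proposition \ref{prop:simple}, we have to consider $\fr d = \fr g_\C$, with $V = \fr p^-$ and $\fr q = \fr k_\C \oplus \fr p^-$.
These pairs do satisfy $[V, [V, \fr d]] = V$, by Proposition \ref{prop:abelian} and the simplicity of $\fr g_\C$.
Multiplying the form by $c^{-1}$ multiplies the cocycle by $c$.
By \eqref{eq:support} and \eqref{eq:twist}, the members of (W) therefore correspond to the Lagrangian complements containing $\fr n^+$.
These lie in $\fr t_\C \oplus \fr n^+$, so they are subalgebras.

Let $L$ be any Lagrangian subalgebra complementary to $\fr e$.
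Since $\fr q = \fr e \oplus (L \cap \fr q)$, the image $\fr c$ of $L \cap \fr q$ in $\fr q / V = \fr k_\C$ is a real subalgebra complementary to $\fr k$.
It is solvable by Lemma \ref{lem:hadamard}, so it lies in a Borel subalgebra of $\fr k_\C$.
Conjugating by $K$, we may assume that $\fr c \subset \fr t_\C \oplus (\fr n^+ \cap \fr k_\C)$.

This Borel subalgebra meets $\fr k$ in $\fr t$, so it equals $\fr c + \fr t$.
Hence there is $Y \in \fr c \cap \fr t_\C$ with $\operatorname{Re} \alpha(Y) > 0$ for all roots $\alpha$ of $\fr n^+$.
We have $Y + v \in L$ for some $v \in V$.
As $\ad Y$ is invertible on $V$, a conjugation by $V$ gives $Y \in L$ without changing $\fr c$.

Now $L$ is stable under $\ad Y$, so it is the sum of its intersections with $\fr n^-$, $\fr t_\C$, and $\fr n^+$.
The space $L \cap \fr n^-$ lies in $\fr q$, and its image in $\fr k_\C$ lies in $\fr c \cap \fr n^- = 0$.
So $L \cap \fr n^- \subset L \cap V = 0$.
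Thus $L \subset \fr t_\C \oplus \fr n^+$, and taking orthogonal complements gives $\fr n^+ \subset L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:T}--\ref{lem:W} cover all Manin triples, and show that all the listed cocycles are Poisson--Lie structures.

For a triangular structure, \eqref{eq:Phi} and the invariance of $M$ show that $M$ is an abelian ideal.
So $\fr d = \fr e \ltimes \fr e^*$.
Then $[V, [V, \fr d]] = 0$, and $\fr l = \fr k \ltimes V^*$ is not semisimple.
The four families thus belong to the four mutually exclusive cases of the lemmas.
These cases depend only on the Manin pair, which conjugation does not change.
In particular, only the members of (T) are triangular.

For a coboundary structure, with invariant complement $M$, we have
\[
[V, [V, \fr d]] = [V, [V, M]] \subset V \cap M = 0.
\]
So the members of (W) are not coboundary.
\end{proof}

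\begin{cor}
\label{cor:converse}
The group $E$ has a nontriangular Poisson--Lie structure if and only if $V$ is of symmetric type.
It has a noncoboundary one if and only if, in addition, $\fr g$ is Hermitian.
Every coboundary structure comes from an admissible triple in some Lie algebra $\fr l \supset \fr k$, under an identification $V \simeq \fr k^0$.
\end{cor}

\begin{proof}
Only the last claim for triangular structures remains.
Their Manin pair $\fr e \ltimes \fr e^*$ is the pair $\fr d_0$ for $\fr l = \fr k \ltimes V^*$, so Theorem \ref{thm:construction} applies.
\end{proof}

\begin{rmk}
If $\fr k$ is semisimple, we can take $K$ simply connected.
Theorem \ref{thm:main} then classifies all Lie bialgebra structures on $V \rtimes \fr k$.
If $\fr k$ has a center, it covers only those that integrate to $E$.
Some hypothesis on $V$ is needed for a list of this kind: for trivial $K$ and arbitrary $V$, one would be classifying all Lie brackets on $V^*$.
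\end{rmk}

\subsection{Uniqueness of the Parameters}

\begin{prop}
\label{prop:unique}
Two members of the same family in Theorem \ref{thm:main}, the second with primed parameters, are conjugate if and only if the following holds.
\begin{itemize}
\item[(T)] $r' - \Ad_k r \in (\mw^2 V)^K$ for some $k \in K$.
\item[(I)] $c' = c$, $\mu' = \mu$, and $f' = \Ad_k f$ for some $k \in K$ centralizing $\fr a$ and normalizing $\fr t_{\fr m}$.
\item[(D)] $c' = c$, and $f'$ is in the orbit of $f$ under the Weyl group of $K$.
\item[(W)] $c' = c$ and $f' = f$.
\end{itemize}
\end{prop}

\begin{proof}
The conditions are sufficient, since $r_I$ and $r_J$ are invariant under the centralizer $Z_K(\fr a)$, and $r_D$ under $K$.
For necessity, let $g = (v, k)$ carry the first structure to the second.

We first note that $(\mw^2 \fr e)^E = (\mw^2 V)^K$.
Indeed, for invariant $a$ the expression $\chi([a \xi, a \zeta])$ is skew in $\xi, \zeta$ and symmetric in $\zeta, \chi$, hence zero.
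So the image of $a$ is an abelian ideal.
If it contains $X + w$ with $X \in \fr k$ and $w \in V$, then $X^2 V = 0$, so $X = 0$.

In case (T), replacing $r$ by $\Ad_k r$ plus an invariant element, we may assume that $r' = \Ad_v r$.
The images of $r$ and $r'$ have the same projection $\fr t''$ to $\fr k$.
It is abelian and annihilates both tensors.
So $r$ is annihilated by $X$ and by $\Ad_{-v} X = X + X v$, for all $X \in \fr t''$.
The $\fr t''$-submodule $\{ w \in V \mid w.r = 0 \}$ therefore contains $\fr t'' v$.
It also contains $V^{\fr t''}$, hence $v$.
Thus $r' = r$.

In case (I), the Killing form of $\fr l$ induces an inner product on $V = \fr k^0$, which determines $c$.
So $c = c'$, and after a dilation we may assume that $c = 1$.
There is an isomorphism $\psi \colon \fr d_\beta \to \fr d_{\beta'}$ of Manin pairs, equal to the identity on $\fr e$, with $\psi(g L) = L'$.
It preserves $[V, \fr d] = \fr g^*$.
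The induced automorphism of $\fr g$ is trivial on $\fr k$ and on $\fr g / \fr k = V^*$, and preserves $\fr p$, so it is trivial.
By duality, $\psi$ is the identity on $\fr g^*$.
Whitehead's lemma shows that $\psi \in e^{\ad \fr g^*}$.
Such automorphisms preserve the form of $\fr d_\beta$, so $\mu = \mu'$.
Moreover $L' = e^{\ad \xi} k L$ for some $\xi \in \fr g^*$.

It follows that $\fr c' = \Ad_k \fr c$.
We have $[\fr c, \fr c] = [\fr n, \fr c] = \fr n$, and likewise for $\fr c'$.
So $k$ normalizes $\fr n$, which means that $k \in Z_K(\fr a)$.
Both $k L$ and $L'$ contain $\fr n$, so \eqref{eq:gauge} gives $\xi|_{\fr n} = 0$, and then $L' = k L$.
Thus $f' = \Ad_k f$.
Finally, $\fr t_{\fr m}$ and $\Ad_k \fr t_{\fr m}$ are Lie algebras of maximal tori in the stabilizer of $f'$ in $Z_K(\fr a)$.
So $k$ can be chosen to normalize $\fr t_{\fr m}$.

In case (D), comparison of the components in $\mw^2 \fr k$ and $\fr k \wedge V$ gives $f' = \Ad_k f$ and $(c' - c) r_D = v.f' \in \fr t \wedge V$.
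Hence $c' = c$.
As above, $k$ can be chosen to normalize $\fr t$.

In case (W), consider an automorphism of the real Lie algebra $\fr g_\C$ which is the identity on $\fr e$.
It is complex linear, since it fixes the complex subspace $\fr p^-$ pointwise.
So it fixes $\fr k_\C$, and it preserves $\fr p^+$ and $\kappa_\C$.
Hence it is the identity.
This gives $c' = c$ and $L' = g L$.
Then $g$ normalizes $[L, L] = \fr n^+ = [L', L']$, the Borel subalgebra $\fr t_\C \oplus \fr n^+$, and the intersection $\fr t$ of the latter with $\fr e$.
Being an inner automorphism of $\fr g_\C$, it acts trivially on $\fr t_\C$.
So $L' = L$ and $f' = f$.
\end{proof}

\subsection{Example: the Euclidean Groups}

Let $E = \R^n \rtimes \SO(n)$, with translation generators $P_a$ and rotation generators $M_{a b}$.
Here $\fr g = \fr{so}(n, 1)$, which is neither complex nor Hermitian for $n \geq 4$.
Take $\hat{\fr a} = \R P_1$, and let $\fr t_{\fr m}$ be spanned by $M_{23}, M_{45}, \dots$.
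For $n \geq 4$, every nontriangular Poisson--Lie structure is then conjugate to one with
\[
r = c \sum_{a = 2}^n M_{1 a} \wedge P_a + P_1 \wedge X + f_0, \qquad c > 0, \quad X \in \fr t_{\fr m}, \quad f_0 \in \mw^2 \fr t_{\fr m}.
\]
The number $c$ is unique, and $(X, f_0)$ is unique up to the Weyl group of $\SO(n - 1)$.
In other words, all these structures are abelian twists of the $\kappa$-deformation.

The solutions with $f_0 = 0$ appear in \cite{Zak97} and were derived from matched pairs in \cite{Sta97}.
Those with $f_0 \neq 0$, which exist for $n \geq 5$, induce a nonzero Poisson structure on $E / V = \SO(n)$.
So they do not come from matched pairs with $B = \SO(n)$.

For $n = 3$ we have $\fr g \simeq \fr{sl}_2(\C)$, so the parameter $\mu$ and the family (D) also appear, in agreement with \cite{Sta98}.
For $n = 2$ the family (T) gives only the zero structure.
The families (I) and (W) are the multiples of the two structures compared in \cite[Section 3.3]{EY}.

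\subsection{Example: Groups Transitive on Spheres}

For $\fr g = \fr{su}(p, 1)$ we get the group $\C^p \rtimes \mathrm U(p)$ of \cite[Section 4.2]{EY}.
Both $\fr t$ and $\fr t_{\fr m} \oplus \hat{\fr a}$ have dimension $p$.
The nontriangular structures form the two families (I) and (W), each with $1 + \binom{p}{2}$ parameters.

On the other hand, the representations of $\SU(p)$ on $\C^p$ for $p \geq 2$, of $\mathrm G_2$ on $\R^7$, and of $\mathrm{Spin}(7)$ on $\R^8$ are not of symmetric type.
Indeed, they are transitive on spheres, but are not isotropy representations of rank one symmetric spaces.
By Corollary \ref{cor:converse}, all Lie bialgebra structures on the corresponding semidirect products are triangular.

\appendix
\section{Transitive Subalgebras}
\label{app}

The following facts are of a classical nature, and we prove them in the form used above.
See \cite{GW} for transitive solvable groups of isometries, and \cite{Oni} for factorizations of compact groups.

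\begin{lem}
\label{lem:hadamard}
Let a connected linear Lie group with Lie algebra $\fr l$ act transitively and isometrically on a complete simply connected manifold of nonpositive curvature.
Let $\fr k$ be the isotropy algebra of a point $o$, and $\fr c \subset \fr l$ a subalgebra with $\fr c + \fr k = \fr l$.
\begin{enumerate}
\item The analytic subgroup $C$ is transitive. Hence $\fr c' + \fr k = \fr l$ for every conjugate $\fr c'$ of $\fr c$.
\item If $\fr c$ is not solvable, it has a nonzero semisimple subalgebra $\fr s$ such that $\fr k$ contains a maximal compactly embedded subalgebra of $\fr s$. In particular $\fr s \cap \fr k \neq 0$, and $\fr s \subset \fr k$ if $\fr s$ is compact.
\end{enumerate}
\end{lem}

We apply this to the Euclidean space $V^*$, to the symmetric space of $\fr g$, and to $K_\C / K$.

\begin{proof}
The orbit $C o$ is open.
By homogeneity it contains a ball of fixed radius around each of its points, so it is also closed.
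This proves the first claim.

The analytic subgroup of a Levi factor of $\fr c$ is linear, so it has finite center.
A maximal compactly embedded subalgebra of this factor therefore generates a compact group, which has a fixed point by Cartan's theorem.
Conjugating in $C$, we can move this point to $o$.
\end{proof}

\begin{lem}
\label{lem:solvable}
In the notation of Section \ref{sec:normal-forms}, let $\fr c \subset \fr g$ be a solvable subalgebra with $\fr c + \fr k = \fr g$, and put $\fr h = \fr t_{\fr m} \oplus \fr a$.
After conjugation by $K$, we have $\fr c \subset \fr h + \fr n$.
Whenever this inclusion holds, $\fr c$ contains $\fr n$ and an element $Y \in \fr h$ whose eigenvalues on $\fr n$ have positive real part.
\end{lem}

\begin{proof}
Let $G$ be the adjoint group of $\fr g$, and replace $K$ by its image there.
Lemma \ref{lem:hadamard} gives $G = K C$.
If $\fr r \subset \fr g_\C$ is a Borel subalgebra containing $\fr c$, then its $G$-orbit is a $K$-orbit, hence closed.
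The same applies to $\fr r_0 = \fr r_{\fr m} \oplus \fr a_\C \oplus \fr n_\C$, where $\fr r_{\fr m}$ is a Borel subalgebra of $\fr m_\C$ containing $\fr t_{\fr m}$.
By a theorem of Wolf \cite[Theorem 3.3]{Wol}, $G$ has only one closed orbit on the variety of Borel subalgebras of $\fr g_\C$.
So after conjugation by $K$ we have $\fr c \subset \fr r_0 \cap \fr g = \fr h + \fr n$.

Since $\fr k \cap (\fr h + \fr n) = \fr t_{\fr m}$, this inclusion implies $\fr h + \fr n = \fr c + \fr t_{\fr m}$.
For $H \in \fr a$ in the open positive chamber, we can therefore choose $Y \in \fr c \cap (H + \fr t_{\fr m})$.
Its eigenvalues on $\fr n$ have positive real part, and $\fr n = [Y, \fr h + \fr n] = [Y, \fr c] \subset \fr c$.
\end{proof}

\begin{lem}
\label{lem:compact}
Let $G$ be a simply connected compact Lie group with Lie algebra $\fr l$.
Let $K'$ be a nontrivial closed connected subgroup whose Lie algebra $\fr k$ acts faithfully and irreducibly on $\fr l / \fr k$.
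Suppose that $\fr c$ is a subalgebra with $\fr c + \fr k = \fr l$, and that $\fr s = [\fr c, \fr c]$ satisfies $\fr s \cap \fr k = 0$.
Then $\fr k$ is simple and diagonally embedded in $\fr l \simeq \fr k \oplus \fr k$, and $\fr s$ is one of the two simple ideals.
\end{lem}

In Lemma \ref{lem:D}, the subgroup $K'$ is closed because its image in the adjoint group is that of the compact group $K$.

\begin{proof}
We start with Montgomery's argument \cite{Mon}.
The space $X = G / K'$ is simply connected.
The closure $\bar C$ has an open compact orbit on $X$, so it is transitive, with a connected stabilizer $H$.
It is the product of $S$ and a central torus.
Thus $X \to \bar C / H S$ is a bundle with connected fibers over a torus, and this torus must be a point.
So $S$ is transitive.

As $\fr s \cap \fr k = 0$, the orbit map $S \to X$ is a covering, hence a diffeomorphism.
Therefore $G$ is diffeomorphic to $S \times K'$.
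In particular $K'$ is simply connected, so $\fr k$ is semisimple.
The third Betti number $b_3$ of a compact connected semisimple group is its number of simple factors.
By the K\"unneth formula, $b_3(G) = b_3(S) + b_3(K') \geq 2$.

Let $\fr l = \fr i \oplus \fr i'$ be a decomposition into nonzero ideals.
As in \eqref{eq:primitive}, both ideals surject onto $\fr l / \fr k$.
Since $\fr i \cap \fr k$ commutes with $\fr i'$, it is zero by faithfulness.
So every proper nonzero ideal is a complement of $\fr k$.
It follows that $\fr l$ has exactly two simple ideals, and that $\fr k$ projects isomorphically onto each.

Now $b_3(S) = 1$, so $\fr s$ is simple, of the same dimension as $\fr k$.
It is either one of the two ideals or the graph of an automorphism of $\fr k$.
A semisimple automorphism of a nonzero semisimple Lie algebra has a nonzero fixed vector \cite{BM}, and all automorphisms of $\fr k$ are semisimple.
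So a graph would meet the diagonal, contrary to $\fr s \cap \fr k = 0$.
\end{proof}

\end{document}
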